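# Exact single-fluid model for annular supersolids at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigidly rotating annular supersolid at zero temperature can be described as a single fluid, whose phase and partially quantized angular momentum are fixed by the density. We show that neither rigidity nor zero temperature is needed. In a thin ring, the single-fluid formula for the angular momentum holds at every instant of any motion without phase slips. In classical-field theory it extends to every temperature and every interaction that depends on the density. Given the density and winding number of one shot, the angular momentum is exactly Gaussian, with mean and variance set by Leggett's fraction for that shot. This gives an exact formula for the finite-temperature superfluid fraction in terms of density images, with Landau's formula as its weak-fluctuation limit. It also gives improved protocols to excite and measure partially quantized currents. For thick rings, we extend both of Leggett's bounds to finite temperature.

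---

*Introduction -* A superfluid with a modulated density responds to rotation partly as a solid, even in its ground state [1]. Dipolar supersolids realize this situation [2], and their reduced superfluid fraction $f_s$ has been measured [3]. In a ring, each quantum of circulation is predicted to carry an angular momentum of only $f_s\hbar$ per atom [4]. Preti *et al.* [5] derived this partial quantization from the phase of a single wavefunction. Their model assumes a thin ring, a rigidly rotating density and zero temperature. They contrast it with the thermal two-fluid model, for which they argue that no common phase profile can describe both components.

Real supersolids deform and are warm, and existing theory treats modulation and temperature by different methods. Leggett's ground-state bounds [1,6] use the mean density, as in recent studies of modulated gases [7]. Thermal depletion is computed from quasiparticles [8], from low-temperature hydrodynamics [9], or numerically [10]. For a uniform ring, Prokof'ev and Svistunov [11] found how thermal supercurrents modify the response at a given stiffness. Carusotto and Castin [12] obtained a multi-peaked momentum distribution within Bogoliubov theory. They also solved the classical-field model with contact interactions, by a mapping that requires the interaction to be local.

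Here we show that modulation and temperature are described by one exact single-fluid model, in which Leggett's formula is evaluated on each density snapshot before averaging. We first remove the rigidity assumption. We then derive the joint thermal distribution of density, winding number and angular momentum, without expanding in fluctuations or restricting the range of the interaction. Finally, we discuss experimental protocols and thick rings.

*Single-fluid model without rigidity -* Consider $N$ atoms of mass $m$ on a ring of radius $R$, with wavefunction $\psi=\sqrt\rho\,e^{i\phi}$, velocity $v=(\hbar/m)\partial_x\phi$ and winding number $w$. As in Ref. [5], we set $\bar\rho=N/2\pi R$, $I_c=NmR^2$, $\Omega_c=\hbar/2mR^2$ and $E_V=N^2\hbar^2/2I_c$. For any positive density we define

$$
f[\rho]=\frac{(2\pi R)^2}{N\oint dx/\rho},\qquad s(x)=\frac{\int_0^x dx'/\rho}{\oint dx'/\rho}.\tag{1}
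$$

Leggett's fraction $f$ lies between 0 and 1, and equals 1 only for a uniform density. For rigid rotation at angular velocity $\Omega$, the results of Refs. [4,5] are $L=I_c(1-f)\Omega+N\hbar wf$ and

$$
\phi_w(x;\Omega)=\frac{\Omega}{2\Omega_c}\frac{x}{R}+2\pi u\,s(x),\qquad
E_w(L)=\frac{(L-N\hbar wf)^2}{2I_c(1-f)}+E_Vfw^2 .\tag{2}
$$

Here $u=w-\Omega/2Ω_c$ is the circulation seen in the rotating frame.

Now let a nonuniform, positive density $\rho(x,t)$ evolve arbitrarily. The function $\chi=x/R-2\pi s(x)$ is periodic, with $R\,\partial_x\chi=1-f\bar\rho/\rho$. We use it to define the angular velocity of the density pattern,

$$
\Omega_p=\frac{1}{N(1-f)}\oint\chi\,\partial_t\rho\,dx .\tag{3}
$$

This quantity is computed from the density alone. For rigid rotation, $\partial_t\rho=-R\Omega\,\partial_x\rho$, an integration by parts gives $\Omega_p=\Omega$. A deformation that preserves a mirror symmetry of the pattern does not contribute, since $\chi$ is then odd up to a constant.

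The continuity equation gives

$$
\oint\chi\,\partial_t\rho\,dx=\oint\rho v\,\partial_x\chi\,dx=\frac1R\oint\rho v\,dx-\frac{f\bar\rho}{R}\oint v\,dx .
$$

Inserting $L=mR\oint\rho v\,dx$ and $\oint v\,dx=2\pi\hbar w/m$, we obtain at every instant

$$
L=I_c\,[1-f(t)]\,\Omega_p(t)+N\hbar w f(t).\tag{4}
$$

The remainder $v_\perp=v-(\hbar/m)\partial_x\phi_w(x;\Omega_p)$ has zero circulation and, by Eq. (4), zero momentum. Since $\partial_x\phi_w$ is a linear combination of $1$ and $1/\rho$, the cross term in the flow energy vanishes:

$$
\frac m2\oint\rho v^2dx=E_w(L)+\frac m2\oint\rho v_\perp^2dx .\tag{5}
$$

Rigid rotation is therefore the unique flow of least energy at given $\rho$, $w$ and $L$. This decomposition adapts the mechanics of deformable bodies [13] to a fluid with quantized circulation.

*Single-fluid model at finite temperature -* We describe the thermal gas by a classical field, the standard finite-temperature extension of Gross-Pitaevskii theory [14]. In a vessel rotating at $\Omega$, its weight is $e^{-\beta(E-\Omega L)}$, with $\beta=1/k_BT$ and

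$$
E=\frac{\hbar^2}{2m}\oint|\partial_x\psi|^2dx+U[\rho].\tag{6}
$$

The atom number is fixed, and $U$ is any functional of the density for which the weight is normalizable. It may contain contact, dipolar and Lee-Huang-Yang terms, and a corotating lattice.

The kinetic term makes $\psi(x)$ a closed Brownian path in the complex plane, with $x$ playing the role of time. Each component has variance $\sigma^2=mk_BT/\hbar^2$ per unit length. Such a path avoids the origin with probability one, so $w$ and $f>0$ are defined in every shot.

We use the skew-product theorem [15], a classical tool for the winding and area of Brownian paths [16]. It states that the phase of a planar Brownian path obeys $d\phi=\sigma\,dB/\sqrt\rho$, where $B$ is a standard Brownian motion independent of $\rho$. The factor $e^{-\beta U}$ does not involve $B$. Hence, at fixed density and before the path is closed, the accumulated phase and the angular momentum,

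$$
\Phi=\sigma\oint\frac{dB}{\sqrt\rho},\qquad L=\hbar R\sigma\oint\sqrt\rho\,dB ,
$$

are jointly Gaussian with zero mean. Their covariances are

$$
\operatorname{Var}\Phi=\frac{2\pi^2}{\beta E_Vf},\qquad
\operatorname{Var}L=\frac{I_c}{\beta},\qquad
\operatorname{Cov}(L,\Phi)=\frac{2\pi I_c}{\beta N\hbar}.\tag{7}
$$

Closing the path sets $\Phi=2\pi w$ (Supplement A), which has weight proportional to $\sqrt f\,e^{-\beta E_Vfw^2}$. Given this value, $L$ is Gaussian with

- mean $2\pi w\operatorname{Cov}(L,\Phi)/\operatorname{Var}\Phi=N\hbar wf$;
- variance $\operatorname{Var}L-\operatorname{Cov}(L,\Phi)^2/\operatorname{Var}\Phi=I_c(1-f)/\beta$.

Multiplying by $e^{\beta\Omega L}$ and completing the square gives our main result, the joint distribution

$$
\boxed{\;P(d\rho,w,L)\propto\nu(d\rho)\,\sqrt f\,e^{-\beta E_Vfu^2}\;
\mathcal N\!\Big(L;\ I_c(1-f)\Omega+N\hbar wf,\ I_c(1-f)k_BT\Big).\;}\tag{8}
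$$

Here $\mathcal N(L;a,b)$ is the normalized Gaussian with mean $a$ and variance $b$, and $f=f[\rho]$. The measure $\nu$ on densities contains all the dependence on $U$ and is independent of $w$ and $\Omega$. We have dropped the constant $e^{\beta I_c\Omega^2/2}$.

The exponent in Eq. (8) is $-\beta[E_w(L)-\Omega L]$ up to that constant. The rigid-rotation energy thus governs the thermal state exactly, although thermal densities are far from rigid. The phase at fixed $\rho$ and $w$ is also explicit (Supplement A):

$$
\phi(x)-\phi(0)=\phi_w(x;\Omega)+\sqrt{\frac{2\pi^2}{\beta E_Vf}}\;b\big(s(x)\big),\tag{9}
$$

where $b$ is a standard Brownian bridge on $[0,1]$. The profile of Ref. [5], evaluated on the snapshot, is exactly the mean phase. In the classical-field regime, one phase profile therefore describes the superflow, the crystal and the thermal component together.

Equation (8) also gives the limiting distribution of $L$ in the quantum gas at large mode occupation, for repulsive contact or bounded nonnegative interactions (Supplement B).

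*Partially quantized currents -* Let $\langle\cdot\rangle_w$ denote the average at fixed winding number. Equation (8) gives

$$
\langle L\rangle_w=I_c(1-f_s)\Omega+N\hbar wf_s,\qquad f_s=\langle f[\rho]\rangle_w,\tag{10}
$$

$$
\operatorname{Var}_wL=I_c(1-f_s)k_BT+(N\hbar u)^2\operatorname{Var}_wf .\tag{11}
$$

The partial quantization rule thus holds at every temperature, with $f_s$ equal to the mean of the single-shot Leggett fraction.

The distribution of $f$ depends on $w$ and $\Omega$ only through the factor $e^{-\beta E_Vfu^2}$. Its form at rest therefore determines all rotating states by reweighting. In particular,

$$
\frac{\partial f_s}{\partial(u^2)}=-\beta E_V\operatorname{Var}_wf\le0 .\tag{12}
$$

For any interaction, successive persistent currents carry less and less angular momentum per winding.

At large $|u|$, a winding sector can be dominated by profiles with a near node. A metastable current is then described by restricting the densities, for example to $f>f_{\min}$. A fixed restriction only changes $\nu$, so Eqs. (8)–(12) remain exact.

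In full equilibrium $w$ also fluctuates. The superfluid fraction is then $f_{\rm eq}=1-I_{\rm eq}/I_c$, where $I_{\rm eq}=\partial_\Omega\langle L\rangle=\beta\langle L^2\rangle$ at $\Omega=0$. Equation (8) gives $f_{\rm eq}=\langle f\rangle-2\beta E_V\langle f^2w^2\rangle$. Summing over $w$ at fixed density, we find

$$
f_{\rm eq}=\big\langle f\,\Theta(\beta E_Vf)\big\rangle,\qquad
\Theta(y)=1-2y\,\frac{\sum_ww^2e^{-yw^2}}{\sum_we^{-yw^2}}
=\frac{2\pi^2}{y}\frac{\sum_WW^2e^{-\pi^2W^2/y}}{\sum_We^{-\pi^2W^2/y}} .\tag{13}
$$

The sums run over all integers, and the last form follows by Poisson summation. We have $0<\Theta<1$, and $1-\Theta\simeq4ye^{-y}$ for large $y$.

Equation (13) extends Leggett's one-dimensional equality to all temperatures. It needs only $T$ and density snapshots, with no knowledge of the interaction. If the fluctuations of $f$ are neglected, Eqs. (8) and (13) reduce to the forms found in Refs. [11,12].

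The order of averaging matters. By the Cauchy-Schwarz inequality, $f[\rho]$ is the minimum of $N^{-1}\oint\rho\,\eta^2dx$ over functions $\eta$ with spatial mean 1. As a minimum of linear functionals it is concave, so

$$
f_{\rm eq}\le\langle f[\rho]\rangle\le f[\langle\rho\rangle].\tag{14}
$$

The usual bound, on the right, equals 1 for any unpinned ring.

*Recovering Landau's formula -* As a check, take a uniform gas with pair interaction $g_k$ and expand to first order in $T$. Then $1-f\simeq\oint\delta\rho^2dx/(2\pi R\bar\rho^2)$. With the relative velocity $V=\hbar u/mR$, the factor $e^{-\beta E_Vfu^2}$ shifts $g_k$ to $g_k-mV^2/\bar\rho$. Each density mode therefore has stiffness $\hbar^2k^2/4m\bar\rho+g_k-mV^2/\bar\rho$, and equipartition gives

$$
1-f_s\simeq\frac{k_BT}{Nm}\sum_{k\ne0}\frac{\hbar^2k^2}{\epsilon_k^2-\hbar^2k^2V^2},\tag{15}
$$

where $\epsilon_k$ is the Bogoliubov energy. This is Landau's normal fraction for the classical occupations $k_BT/(\epsilon_k-\hbar kV)$.

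For contact interactions and a long ring, Eq. (15) equals $k_BT/(\hbar\bar\rho\sqrt{c^2-V^2})$, with $c$ the sound speed. This agrees with Eq. (54) of Ref. [12]. Landau's thermal component and Leggett's crystalline component are thus two limits of Eq. (10).

*Phase imprinting at finite temperature -* Start from a weakly pinned thermal state with $w=\Omega=0$, and let $f_{\rm av}=f[\langle\rho\rangle]$. Imprint the profile $\phi_1(x;\Omega_{\rm imp})$ computed from the mean density. The added angular momentum $\hbar R\oint\rho\,\partial_x\phi_1dx$ is linear in $\rho$, so

$$
\langle L\rangle=I_c(1-f_{\rm av})\Omega_{\rm imp}+N\hbar f_{\rm av}.
$$

The zero-temperature choice $\Omega_{\rm imp}=0$ [5] overshoots the thermal partial quantum. Using Eq. (4) to define $\Omega_p$ for thermal fields, it produces a mean drift $\langle(1-f)\Omega_p\rangle=2\Omega_c(f_{\rm av}-f_s)\ge0$. Immediately after the imprint, this drift vanishes if one chooses instead

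$$
\Omega_{\rm imp}=-2\Omega_c\,\frac{f_{\rm av}-f_s}{1-f_{\rm av}} .\tag{16}
$$

Here $f_s$ refers to the initial state and can be estimated from destructive images. A blurred image is an average of translated profiles, so by concavity it overestimates $f$. The estimate converges as the resolution improves, because $\rho$ is continuous and positive.

*Measuring the angular momentum -* The protocol of Ref. [5] ramps the gas into the short-lived droplet crystal, where $f\to0$. Equation (4) makes this unnecessary. During any rotationally symmetric ramp without phase slips, $L$ and $w$ are conserved, and

$$
(1-f)\,\Omega_p=\frac{L}{I_c}-2\Omega_c\,w\,f .\tag{17}
$$

The points $\big(f,(1-f)\Omega_p\big)$ extracted from a movie of the density lie exactly on a straight line. Its slope gives $w$ and its intercept gives $L$. The ramp can be fast, can excite collective modes, and can stay within the supersolid phase.

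Equation (8) sets the thermal limit on resolving the partial quantum. At given $f$, the peaks of $L/N\hbar$ are separated by $f$ and have width $\sqrt{(1-f)k_BT/2E_V}$. For $E_V/k_B\approx3\,\mu$K [5], $T=50$ nK and $f=1/2$, the one-dimensional model gives a width of $0.065$, well below the separation.

*Rings of finite thickness -* When transverse modes are populated, vortices can enter and $w$ is no longer defined. The equality (13) is then replaced by two bounds.

A three-dimensional classical field needs a cutoff, which we take to be a cylindrical grid. Let $a$ label the azimuthal lines of the grid and $j$ the sites along each line, with spacing $\Delta$ and populations $N_{aj}$. Each line has a sequence $z_a$ of bond strengths

$$
z_{aj}=\frac{\beta\hbar^2}{m\Delta^2}\sqrt{N_{aj}N_{a,j+1}} .
$$

For a ring much narrower than $R$, with any number of transverse modes, we prove in Supplement C that

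$$
\sum_a\big\langle S(z_a)\big\rangle\;\le\;f_{\rm eq}\;\le\;\Big\langle S\Big(\sum_az_a\Big)\Big\rangle,\qquad
S(z)=\frac{2\pi^2}{\beta E_V}\frac{\sum_WW^2\prod_j\mathcal I_W(z_j)}{\sum_W\prod_j\mathcal I_W(z_j)},\tag{18}
$$

where $\mathcal I_W$ is the modified Bessel function. The Supplement also treats arbitrary width.

Both bounds involve only density snapshots and the temperature, and they coincide for a single line. When all $z_j\gg1$, the asymptotic form $\mathcal I_W(z)/\mathcal I_0(z)\simeq e^{-W^2/2z}$ reduces $S$ to $f\,\Theta(\beta E_Vf)$. Here $f$ is Eq. (1) evaluated on the corresponding line density, keeping the total $N$. As $T\to0$, Eq. (18) becomes Leggett's pair of bounds [1,6] on the grid.

*Conclusions -* The single-fluid model of a thin annular supersolid is exact for arbitrary deformations and, in classical-field theory, at arbitrary temperature. The single-shot Leggett fraction determines the partial quantum, its thermal broadening and the equilibrium moment of inertia.

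Two limitations remain. The thermal results require the relevant modes to be highly occupied, and they include quantum fluctuations only through $U[\rho]$. For thick rings we obtain bounds rather than an equality, and the lower bound is informative only when individual grid lines are stiff against thermal phase slips. Extending Eq. (8) to two-dimensional supersolids, whose rotational flow is more complex [17], would require conditioning on the vortices as well as on the density.

## Supplementary information

### A. Thermal measure and phase profile

The weight $\exp[-\oint|\partial_x\psi|^2dx/2\sigma^2]$ denotes the Wiener loop measure

$$
d^2\psi_0\;d\mathbb P_{\psi_0}\;\delta^{(2)}\big(\psi(2\pi R)-\psi_0\big),
$$

where $\mathbb P_{\psi_0}$ is the law of planar Brownian motion started at $\psi_0$. The angular momentum is the stochastic integral $L=\hbar R\oint\operatorname{Im}(\psi^*d\psi)=\hbar R\oint\rho\,d\phi$. No ultraviolet cutoff is needed in one dimension.

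Since $d^2\psi=d\rho\,d\phi/2$, the closure constraint factorizes:

$$
\delta^{(2)}\big(\psi(2\pi R)-\psi_0\big)=2\,\delta\big(\rho(2\pi R)-\rho(0)\big)\sum_w\delta(\Phi-2\pi w).
$$

We define $\nu$ as the measure of the radial path, multiplied by the first delta function, by $e^{-\beta U}$ and by the constraint $\oint\rho\,dx=N$. None of these factors involves $B$. At fixed $\rho$, the second delta function evaluates the continuous Gaussian density of $\Phi$ at $2\pi w$, as used in the main text.

Equation (7) follows from the Itô isometry:

$$
\operatorname{Var}\Phi=\sigma^2\oint\frac{dx}{\rho},\qquad
\operatorname{Var}L=\hbar^2R^2\sigma^2N,\qquad
\operatorname{Cov}(L,\Phi)=2\pi\hbar R^2\sigma^2 .
$$

The square in Eq. (8) is completed with the identity

$$
-E_Vfw^2+\Omega N\hbar wf+\tfrac12I_c(1-f)\Omega^2=-E_Vfu^2+\tfrac12I_c\Omega^2 .
$$

To obtain Eq. (9), note that at fixed $\rho$ the factor $e^{\beta\Omega L}$ is the exponential of a linear functional of $B$. By the Cameron-Martin formula, it shifts $dB$ by $\beta\Omega\hbar R\sigma\sqrt\rho\,dx$. The phase acquires the uniform drift $\beta\Omega\hbar R\sigma^2=\Omega/(2\Omega_cR)$. After this drift is subtracted, $\phi(x)-\phi(0)$ is a Brownian motion in the variable $s(x)$, with total variance $\operatorname{Var}\Phi$. Closure conditions it to end at $2\pi u$, which gives Eq. (9).

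### B. Limit of the quantum gas

Consider bosons in the grand-canonical ensemble at temperature $\Lambda T$, with

$$
\hat H=\sum_jh_j+\frac1\Lambda\sum_{i<j}g(x_i-x_j),\qquad h=\frac{p^2}{2m}-\Omega Rp-\mu>0 .
$$

The potential $g$ is bounded and nonnegative, as in soft-core supersolids, or is a repulsive contact interaction. We show that, as $\Lambda\to\infty$, the pair $(\hat N/\Lambda,\hat L/\Lambda)$ converges in distribution to the pair $(N,L)$ of the classical model with $U=U_g-\mu N$, where $U_g=\frac12\oint\!\oint g\rho\rho$.

We use the theorem of Lewin, Nam and Rougerie [18, Sec. 5]. It assumes $h>0$, $g\ge0$, and finite traces of $h^{-1}$ and $g\,h^{-1}\otimes h^{-1}$, all of which hold here. It states that the ratio of interacting to ideal partition functions satisfies

$$
\frac{Z}{Z_0}\longrightarrow\int e^{-\beta U_g}\,dG_h ,
$$

where $G_h$ is the complex Gaussian measure with covariance $(\beta h)^{-1}$.

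Let primes denote the slightly shifted parameters $\mu+\delta\mu$ and $\Omega+\delta\Omega$. Since $\hat N$ and $\hat L$ commute with $\hat H$, the ratio $Z'/Z$ is the generating function $\langle e^{\beta(\delta\mu\hat N+\delta\Omega\hat L)/\Lambda}\rangle$.

The eigenvalues of $h$ are $\lambda_n=\hbar^2n^2/2mR^2-\hbar\Omega n-\mu$. For the ideal gas,

$$
\ln\frac{Z_0'}{Z_0}=\sum_n\big[\gamma(\lambda_n)-\gamma(\lambda_n')\big],\qquad \gamma(y)=\ln\big(1-e^{-\beta y/\Lambda}\big).
$$

The bounds $|d\gamma/dy|\le1/y$ and $|d^2\gamma/dy^2|\le1/y^2$ show that the terms $n$ and $-n$ together are $O(n^{-2})$, uniformly in $\Lambda$. Dominated convergence then gives $Z_0'/Z_0\to\prod_n\lambda_n/\lambda_n'$, with the product taken symmetrically.

Comparing the two Gaussian measures mode by mode, and using the Fourier series $L=\hbar\sum_nn|\psi_n|^2$ with the same symmetric summation, we have

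$$
\Big(\prod_n\frac{\lambda_n}{\lambda_n'}\Big)\,dG_{h'}=e^{\beta(\delta\mu N+\delta\Omega L)}\,dG_h .
$$

Applying the theorem to both $h$ and $h'$ shows that $Z'/Z$ tends to the classical generating function near the origin. This implies convergence in distribution [19].

The convergence persists after selecting $\hat N/\Lambda$ in any interval of positive numbers. The condition $h>0$ therefore does not restrict the density. At each $N$, the limiting distribution of $L$ is the marginal of Eq. (8).

### C. Bounds for thick rings

Let line $a$ have radius $r_a$, let $\varepsilon$ be the angular grid step, and set $\kappa_a=mr_a^2/\hbar$. The transverse grid is connected. In the rotating frame the azimuthal energy density is

$$
\frac{\hbar^2}{2mr^2}\big|(-i\partial_\theta-\kappa\Omega)\psi\big|^2-\tfrac12mr^2\Omega^2|\psi|^2 .
$$

We discretize it with Peierls phases and use nearest-neighbor differences in the transverse directions. The weight is then $e^{\beta I_c[\rho]\Omega^2/2}$, times an $\Omega$-independent function of the populations, times

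$$
\exp\sum_bz_b\cos(\nabla_b\phi-A_b).
$$

Here $I_c[\rho]=m\sum r_a^2N_{aj}$, the sum runs over bonds, and all $z_b\ge0$. Azimuthal bonds have $A_b=\varepsilon\kappa_a\Omega$ and strength $z_{aj}$ with $\Delta=r_a\varepsilon$. Transverse bonds have $A_b=0$.

Let $Z_\rho(\Omega)$ be the integral over phases at fixed populations, and let $q(\Omega)=Z_\rho(\Omega)/Z_\rho(0)$. This function is even. Differentiating the full partition function twice, with $I_{\rm eq}=k_BT\,\partial_\Omega^2\ln Z$ at $\Omega=0$, gives

$$
\langle I_c\rangle-I_{\rm eq}=-k_BT\,\langle q''(0)\rangle .\tag{19}
$$

**Monotonicity.** The ratio $q$ is nonincreasing in every bond strength:

$$
\frac{\partial\ln q}{\partial z_b}=\langle\cos(\nabla_b\phi-A_b)\rangle_A-\langle\cos\nabla_b\phi\rangle_0\le0 .\tag{20}
$$

This is an inequality of Messager, Miracle-Solé and Pfister [20], based on Ginibre's method [21]. Related monotonicity results for the XY model appear in Ref. [22]. We recall the proof.

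Write the negative of the middle expression as an integral over two copies: $\phi$ without the phases $A$, and $\phi'$ with them. Substitute $\phi=\xi-\zeta$ and $\phi'=\xi+\zeta$, which preserves the uniform measure. Up to positive normalization, the integrand becomes

$$
2\sin\!\big(\nabla_b\xi-\tfrac{A_b}2\big)\sin\!\big(\nabla_b\zeta-\tfrac{A_b}2\big)\,
\exp\Big[2\sum_cz_c\cos\!\big(\nabla_c\xi-\tfrac{A_c}2\big)\cos\!\big(\nabla_c\zeta-\tfrac{A_c}2\big)\Big].
$$

After expanding the exponential, every term is a nonnegative coefficient times $F(\xi)F(\zeta)$ for some real function $F$. Its integral is a square, which proves Eq. (20).

Sending all transverse strengths to infinity or to zero therefore gives $q_\infty\le q\le q_0$. All three functions are even and equal 1 at $\Omega=0$, so

$$
-q_0''(0)\le-q''(0)\le-q_\infty''(0).
$$

**Single chain.** We use $e^{z\cos\alpha}=\sum_W\mathcal I_W(z)e^{iW\alpha}$. Integration over the phases forces the same $W$ on every bond of a closed chain. Its partition function is thus proportional to $\sum_We^{-iW\sum_jA_j}\prod_j\mathcal I_W(z_j)$. We define

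$$
\mathcal W(z)=\frac{\sum_WW^2\prod_j\mathcal I_W(z_j)}{\sum_W\prod_j\mathcal I_W(z_j)} .
$$

**Lower bound.** With zero transverse strengths the lines are independent. Line $a$ has total phase $2\pi\kappa_a\Omega$, so $-q_0''(0)=\sum_a(2\pi\kappa_a)^2\,\mathcal W(z_a)$.

**Upper bound.** With infinite transverse strengths, all phases in a cross section are equal. The parallel bonds at position $j$ merge into one bond with complex strength $\sum_az_{aj}e^{-i\varepsilon\kappa_a\Omega}$.

Let $z_j=\sum_az_{aj}$, and let $\bar\kappa_j$ and $D_j$ be the mean and variance of $\kappa_a$ with weights $z_{aj}/z_j$. The merged bond has modulus $z_j(1-\varepsilon^2\Omega^2D_j/2)+O(\Omega^4)$ and Peierls phase $\varepsilon\bar\kappa_j\Omega+O(\Omega^3)$. Hence

$$
-q_\infty''(0)=\Big(\varepsilon\sum_j\bar\kappa_j\Big)^2\mathcal W(z)+\varepsilon^2\sum_jz_jD_j\langle\cos\nabla_j\phi\rangle_0 .
$$

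Bounding the cosine by 1 and using Eq. (19), we obtain for any width

$$
\sum_a(2\pi\kappa_a)^2\langle\mathcal W(z_a)\rangle\le\beta\big(\langle I_c\rangle-I_{\rm eq}\big)\le\Big\langle\Big(\varepsilon\sum_j\bar\kappa_j\Big)^2\mathcal W(z)+\varepsilon^2\sum_jz_jD_j\Big\rangle .\tag{21}
$$

When curvature across the ring is neglected, $\kappa_a=mR^2/\hbar$ and $D_j=0$. Dividing Eq. (21) by $\beta I_c$ then gives Eq. (18).
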